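\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,tikz-cd,hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\s}{\mathcal}
\newcommand{\bb}{\mathbb}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\ac}{\operatorname{AC}}
\newcommand{\zf}{\mathrm{ZF}}
\newcommand{\oex}{\mathrm{OE}}
\newcommand{\ufl}{\mathrm{UFL}}
\newcommand{\sat}{\mathrm{SAT}}
\newcommand{\st}{\mathrm{ST}}

\begin{document}
\title{Compactness principles for CSPs and the Order Extension Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The compactness principle $K_{\s D}$ of a finite structure $\s D$ says that an instance of $\mathrm{CSP}(\s D)$ is solvable whenever its finite parts are. We determine all implications among these principles over $\zf$ with the Order Extension Principle: $K_{\s D}$ implies $K_{\s E}$ exactly when $\s D$ pp-constructs linear equations modulo every prime for which $\s E$ does. In particular, the provable principles are those of the bounded width structures. We also show that, over $\zf$, compactness for linear equations over all prime fields does not imply compactness for $2\sat$. This answers a question of Li, Shah, Snodgrass, Thornton, and Zhou and finishes the classification for Boolean structures.
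\end{abstract}
\maketitle

\section{Introduction}

A finite relational structure $\s D$ gives rise to the Constraint Satisfaction Problem $\mathrm{CSP}(\s D)$, which asks whether an input structure maps homomorphically to $\s D$. Three examples recur below:
\begin{itemize}
\item $K_2=(\{0,1\},\neq)$, whose CSP is graph $2$-coloring;
\item $2\sat=(\{0,1\},\leq,\neq,\{1\})$, whose CSP is satisfiability of $2$-clauses;
\item $\bb F_p=(\bb Z/p\bb Z,\{(x,y,z):x+y=z\},\{1\})$, whose CSP is solvability of linear equations modulo the prime $p$.
\end{itemize}
The first two have \emph{bounded width}, meaning that local consistency checking solves them. The third does not, and linear equations are the only obstruction to bounded width \cite{BKwidth}.

For infinite inputs, the difficulty of a CSP can be measured by the amount of choice it needs. This point of view is due to Rorabaugh, Tardif, and Wehlau \cite{RTW} and to K\'atay, T\'oth, and Vidny\'anszky \cite{KTV}. Bodor \cite{Bodor} has extended it to promise problems.

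\begin{definition}
$K_{\s D}$ is the assertion that a structure has a homomorphism to $\s D$ as soon as all of its finite substructures do.
\end{definition}

Each $K_{\s D}$ follows from the Ultrafilter Lemma ($\ufl$), and both ends of the resulting hierarchy are understood.

\begin{theorem}[Con($\zf$), \cite{KTV}, \cite{LSSTZ}]
$\zf+K_{\s D}$ proves $\ufl$ if and only if $\s D$ has no Taylor polymorphism. $\zf$ proves $K_{\s D}$ if and only if $\s D$ has width $1$.
\end{theorem}

The second statement is due to Li, Shah, Snodgrass, Thornton, and Zhou \cite{LSSTZ}. One direction is in \cite{RTW}, and the result was also announced by Tardif (see \cite{LSSTZ}). Between the two ends, what is known concerns particular structures. The paper \cite{LSSTZ} finds an infinite chain and an infinite anti-chain coming from directed cycles, and it settles every implication between Boolean structures but one. It leaves open whether $K_{\bb F_2}$ implies $K_{2\sat}$. Its proof that the converse fails uses the Order Extension Principle ($\oex$), which says that every partial order extends to a linear order. This principle implies $K_{2\sat}$ \cite{RTW} and is strictly weaker than $\ufl$ \cite{FT}.

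Here we answer the Boolean question, and we compute the entire hierarchy, for all finite structures, over $\zf+\oex$.

\subsection{Results}
The classification uses a single invariant. See Section \ref{sec:tools} for pp-constructions.

\begin{definition}
$\Pi(\s D)$ is the set of primes $p$ such that $\s D$ pp-constructs $\bb F_p$.
\end{definition}

\begin{theorem}[Con($\zf$)]\label{thm:main}
For finite relational structures $\s D$ and $\s E$,
\[\zf+\oex+K_{\s D}\vdash K_{\s E}\quad\Longleftrightarrow\quad \Pi(\s E)\subseteq\Pi(\s D).\]
In particular, $\zf+\oex$ proves $K_{\s E}$ if and only if $\s E$ has bounded width.
\end{theorem}

So the provability order over $\zf+\oex$ is the lattice of finite sets of primes, with $\ufl$ added on top. There is also a consequence for $\zf$ alone, which extends the separation of $K_{2\sat}$ from $K_{\bb F_2}$ in \cite{LSSTZ} to every structure and every prime.

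\begin{corollary}[Con($\zf$)]\label{cor:zf}
$\zf+K_{\s D}$ proves $K_{\bb F_p}$ if and only if $\s D$ pp-constructs $\bb F_p$.
\end{corollary}

The implications in Theorem \ref{thm:main} come from the next result. Write $\st$ for the structure $(\{0,1\},\leq,\{0\},\{1\})$, and $\ac(n)$ for choice from nonempty sets with at most $n$ elements.

\begin{theorem}[$\zf$]\label{thm:upper}
Let $\s D$ have a Taylor polymorphism. Assume that either
\begin{enumerate}
\item $\oex$ holds, or
\item $\ac(n)$ holds for all $n$, and $\s D$ does not pp-construct $\st$.
\end{enumerate}
Then $K_{\s D}$ is equivalent to $\bigwedge_{p\in\Pi(\s D)}K_{\bb F_p}$.
\end{theorem}

The non-implications come from models in which the primes behave independently.

\begin{theorem}[Con($\zf$)]\label{thm:primes}
For each set of primes $Q\in L$ there is a model of $\zf+\oex+\neg\ufl$ in which $K_{\s D}$ holds if and only if $\s D$ has a Taylor polymorphism and $\Pi(\s D)\cap Q=\varnothing$.
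\end{theorem}

When $Q$ contains all primes, the principles true in this model are exactly those of bounded width. Our last theorem shows that linear equations, together with finite choice, cannot take the place of $\oex$.

\begin{theorem}[Con($\zf$)]\label{thm:2sat}
There is a model of $\zf+\neg K_{2\sat}$ in which $K_{\s D}$ holds for every $\s D$ that does not pp-construct $\st$. This includes every $\bb F_p$ and, more generally, every structure with a Maltsev polymorphism.
\end{theorem}

\begin{corollary}[Con($\zf$)]\label{cor:boolean}
$K_{\bb F_2}$ and $K_{2\sat}$ are incomparable over $\zf$. The compactness principles of Boolean structures are, up to equivalence, the five below, and the only implications are those generated by the arrows.
\begin{center}
\begin{tikzcd}[row sep=tiny]
 & K_{2\sat}\arrow[dr] & & \\
\ufl\arrow[ur]\arrow[dr] & & K_{K_2}\arrow[r] & \top\\
 & K_{\bb F_2}\arrow[ur] & &
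\end{tikzcd}
\end{center}
\end{corollary}

We do not determine the full provability order over $\zf$ alone for larger domains. Section \ref{sec:taylor} proves Theorem \ref{thm:upper}, and Sections \ref{sec:2sat} and \ref{sec:primes} build the models. Two general forcing theorems are stated in Section \ref{sec:tools} and proved in the appendices.

\subsection{Notation}
The letters $\s D,\s E$ denote finite structures with finitely many relations, and $D$ is the domain of $\s D$. An \textbf{instance} of $\s D$ is a structure of the same signature, and a \textbf{solution} is a homomorphism to $\s D$. An instance is \textbf{finitely solvable} if its finite substructures have solutions.

A \textbf{polymorphism} is a homomorphism $\s D^n\to\s D$. It is \textbf{cyclic} if $n\geq2$ and it is invariant under cyclic shifts of its arguments. It is \textbf{Maltsev} if $n=3$ and $m(x,y,y)=m(y,y,x)=x$. Having a Taylor polymorphism is equivalent to having a cyclic one \cite{BKcyclic}, and we then call $\s D$ \textbf{Taylor}. A subuniverse of an algebra is \textbf{nontrivial} if it is nonempty and proper.

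\subsection{Tools}\label{sec:tools}
We need some universal algebra and some forcing.

A relation is \textbf{pp-definable} in $\s D$ if it can be defined using atomic formulas, conjunction, and existential quantifiers. For nonempty relations, this is the same as being invariant under all polymorphisms. We say $\s D$ \textbf{pp-constructs} $\s E$ if $\s E$ is homomorphically equivalent to a structure on some $D^n$ whose relations are pp-definable in $\s D$. This relation is transitive and includes pp-interpretations. Height $1$ identities satisfied by polymorphisms of $\s D$ are then satisfied by polymorphisms of $\s E$. Every $\s D$ pp-constructs, and is pp-constructed by, a structure having all singleton unary relations. See \cite{BOP} for these facts.

\begin{theorem}\label{thm:known}
\hfill
\begin{enumerate}
\item If $\s D$ pp-constructs $\s E$, then $K_{\s D}$ implies $K_{\s E}$ over $\zf$ \cite{KTV}.
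\item If $\s D$ is not Taylor, then it pp-constructs every finite structure, and $K_{\s D}$ is equivalent to $\ufl$ \cite{BOP,KTV}.
\item If $\s D$ is Taylor, then it has cyclic polymorphisms of every prime arity $p>|D|$ \cite{BKcyclic}.
\item $\s D$ has bounded width if and only if $\Pi(\s D)=\varnothing$ (\cite{BKwidth}; see \cite[Theorem 15.62]{Bodirsky} for this form).
\end{enumerate}
\end{theorem}

The polymorphisms of $\bb F_p$ are the maps $\sum c_ix_i$ with $\sum c_i=1$, so none of arity $p$ is cyclic. Hence $\Pi(\s D)$ is finite when $\s D$ is Taylor, and it contains every prime otherwise. All finite sets occur: for $\s D=(\bb Z/m\bb Z,\{x+y=z\},\{1\})$, the set $\Pi(\s D)$ consists of the prime divisors of $m$. Indeed, $\bb F_p$ is a pp-definable quotient when $p\mid m$, and $p^{-1}(x_1+\dots+x_p)$ is a cyclic polymorphism when $p\nmid m$.

We freely use $K_{\bb F_p}$ for arbitrary finitely solvable systems of linear equations. To justify this, let $V$ be the vector space of formal linear combinations of the variables and one new symbol $u$. Make $V$ an instance using its own addition, and put $u$ in the unary relation, along with $v+(1-c)u$ for each equation $v=c$. This instance is finitely solvable, and its solutions solve the system.

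Next we recall Zhuk's strong subuniverses \cite{Zhuk}. Let $B$ be a subuniverse of a finite idempotent algebra $\mathbf A$. It \textbf{absorbs} $\mathbf A$ with the term $t$ if $t$ takes a value in $B$ whenever at most one argument is outside $B$. It is \textbf{projective} if each basic operation has a coordinate such that the value is in $B$ whenever that argument is. We call $B$ \textbf{strong} if it has one of the following types.
\begin{itemize}
\item $\mathrm{BA}(t)$: it absorbs $\mathbf A$ with the binary term $t$.
\item $\mathrm C$: it absorbs $\mathbf A$, and for $a\notin B$ the pair $(a,a)$ is not generated by $(\{a\}\times B)\cup(B\times\{a\})$.
\item $\mathrm{PC}$: it is $\varnothing$, $A$, or a block of a congruence whose quotient is a product of polynomially complete algebras with no nontrivial subuniverse that is projective or of type $\mathrm{BA}$ or $\mathrm C$.
\end{itemize}
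The whole universe has all of these types. An algebra is \textbf{$p$-affine} if its universe can be identified with $(\bb Z/p\bb Z)^k$, $k\geq1$, so that $x-y+z$ is a term operation and the relation $x_1+x_2=x_3+x_4$ is invariant.

\begin{theorem}[{\cite[Theorem 3.3, Lemma 3.4, Theorem 3.5]{Zhuk}}]\label{thm:zhuk}
All algebras below are finite and idempotent.
\begin{enumerate}
\item An algebra with a cyclic term and at least two elements has a nontrivial strong subuniverse or, for some $p$, a $p$-affine quotient.
\end{enumerate}
Let $R$ be a subdirect subuniverse of $\mathbf A_1\times\dots\times\mathbf A_n$, $n\geq2$, and let $B_i\subseteq A_i$ be subuniverses of one type $\s T$.
\begin{enumerate}\setcounter{enumi}{1}
\item If $\s T\neq\mathrm{PC}$, or if $\mathbf A_1$ has no nontrivial subuniverse of type $\mathrm C$, then the first projection of $R\cap\prod B_i$ has type $\s T$ in $\mathbf A_1$.
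\item If $R\cap\prod B_i$ is empty, but becomes nonempty when any one $B_i$ is replaced by $A_i$, then $n=2$.
\end{enumerate}
\end{theorem}

Being statements about finite objects, these need no choice.

Our models are generic extensions of the basic Cohen model $N=L(\bb A)$, where $\bb A\subseteq2^\omega$ is a dense set of Cohen reals over $L$. As usual, we speak as if generic filters exist. We use three facts about $N$ (see \cite{HL}, \cite{Felgner}, \cite{Jech}).
\begin{itemize}
\item[(N1)] $N$ satisfies $\ufl$, and hence $\oex$.
\item[(N2)] Every set in $N$ is definable there from $\bb A$, ordinals, and the members of a finite set $F\subseteq\bb A$. We say $F$ \textbf{supports} it.
\item[(N3)] (Continuity.) Suppose a formula with $\bb A$ and ordinals as parameters holds in $N$ of distinct $a_1,\dots,a_n\in\bb A$. Then there are pairwise disjoint open sets $U_i\ni a_i$ such that it holds of all $b_1,\dots,b_n$ with $b_i\in U_i\cap\bb A$.
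\end{itemize}

An \textbf{amalgamation class} $\s C$ is a class of finite relational structures, with its set of isomorphism types in $L$, that is closed under isomorphism and induced substructures and has the following property: two members that agree on the intersection of their domains have a common extension in $\s C$. We allow the empty structure. The \textbf{conditions} are the members of $\s C$ with domain contained in $\bb A$, and $r\leq r'$ means that $r$ extends $r'$. If $G$ is generic over $N$, then $N[G]\vDash\zf$, and $G$ defines a structure on all of $\bb A$. For this way of building models, compare Mathias \cite{Mathias} and Monro \cite{Monro}.

By reflection, there is a class function $T$, definable in $N$ from $\bb A$, such that the names supported by the entries of a tuple $\bar a$ are the sets $T(\alpha,\bar a)$, $\alpha$ an ordinal. We regard each name as coming with such a presentation. Given a finite $W\subseteq\bb A$ and disjoint neighborhoods $U_a$ of its points, a \textbf{selector} is a map $\pi:W\to\bb A$ with $\pi(a)\in U_a$. Partial selectors are extended by the identity. A selector moves conditions by transport of structure, and it moves names by $\pi T(\alpha,\bar a)=T(\alpha,\pi\bar a)$. Take finitely many true statements $r\Vdash\varphi(\dot x_1,\dots,\dot x_k)$ whose domains and supports lie in $W$. By (N3), we can choose the $U_a$ so that $\pi r\Vdash\varphi(\pi\dot x_1,\dots,\pi\dot x_k)$ for each of these statements and every selector $\pi$.

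\begin{lemma}[Locality]\label{lem:local}
If $\dom(r)$ supports all the names in a sentence $\varphi$, then $r$ decides $\varphi$.
\end{lemma}
\begin{proof}
Suppose $r_1,r_2\leq r$ force $\varphi$ and $\neg\varphi$, respectively. By continuity and density, there is a selector $\pi$ that fixes $\dom(r)$, moves the rest of $\dom(r_2)$ off $\dom(r_1)$, and satisfies $\pi r_2\Vdash\neg\varphi$. Then $r_1$ and $\pi r_2$ have a common extension, which is absurd.
\end{proof}

\begin{definition}
A \textbf{Ramsey expansion} of $\s C$ is a class $\s C^*$ of expansions of members of $\s C$, with its set of isomorphism types in $L$ and closed under isomorphism and substructures, such that:
\begin{enumerate}
\item each $r\in\s C$ has a finite set $\Ex(r)$ of expansions in $\s C^*$;
\item any two members of $\s C^*$ embed into a third;
\item for $a^*,b^*\in\s C^*$ and $k\in\omega$ there is $c^*\in\s C^*$ such that every $k$-coloring of the embeddings $a^*\to c^*$ is constant on those that factor through some single embedding $b^*\to c^*$.
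\end{enumerate}
A \textbf{$p$-weighting} below a condition $r_0$ is a family of functions $\mu_r:\Ex(r)\to\bb Z/p\bb Z$, for $r\leq r_0$, such that each $\mu_r$ sums to $1$, and restriction pushes $\mu_r$ forward to $\mu_{r'}$ whenever $r\leq r'\leq r_0$.

Finally, $\s C$ has \textbf{$3$-amalgamation} if, for pairwise disjoint sets $Z,Y_1,Y_2,Y_3$, any three members of $\s C$ with domains $Z\cup Y_i\cup Y_j$ ($i<j$) that agree on their overlaps have a common extension in $\s C$.
\end{definition}

\begin{theorem}\label{thm:weight}
Suppose $\s C$ has a Ramsey expansion, and $N$ contains a $p$-weighting below some $r_0\in G$. Then $N[G]\vDash K_{\bb F_p}$.
\end{theorem}

\begin{theorem}\label{thm:oe}
If $\s C$ has $3$-amalgamation, then $N[G]\vDash\oex$.
\end{theorem}

The link between Ramsey properties and $\ufl$ behind Theorem \ref{thm:weight} is classical \cite{HL,Pincus,Blass}, and averaging solutions with polymorphisms is the method of \cite{KTV}. Theorem \ref{thm:oe} plays the role that support structures play in \cite{FT}.

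\section{Taylor structures}\label{sec:taylor}

In this section we work in $\zf$ and prove Theorem \ref{thm:upper}. The plan is the one used for finite instances by Barto and Kozik \cite{BKwidth} and by Zhuk \cite{Zhuk}: shrink the set of allowed values of the variables until one value is left for each. For an infinite instance we have to iterate transfinitely, so each step must be given by a fixed rule. A linear extension of a suitable partial order supplies such a rule, as it does for $2\sat$ in \cite{RTW}.

Fix a Taylor structure $\s D$. We may assume that it has all singleton unary relations, so its polymorphism algebra $\mathbf D$ is idempotent. Fix also a finitely solvable instance $\s X$ with domain $X$. The letters $F,F'$ range over nonempty finite subsets of $X$.

\subsection{Systems and events}

\begin{definition}
A \textbf{system} $S$ is a family of nonempty subuniverses $S_F\subseteq D^F$ such that $S_{F'}\res F=S_F$ whenever $F\subseteq F'$. We write $S_x$ for $S_{\{x\}}$, viewed as a subalgebra of $\mathbf D$. Systems are ordered by coordinatewise inclusion.
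\end{definition}

Suppose nonempty subuniverses $R_F\subseteq D^F$ satisfy only $R_{F'}\res F\subseteq R_F$. For fixed $F$, the sets $R_{F'}\res F$ form a downward directed family of nonempty subsets of a finite set. They therefore have the same value $S_F$ for all sufficiently large $F'$. These values form a system, which we call the \textbf{refinement} of $(R_F)$.

\begin{definition}
Let $S$ be a system. Consider pairs $(x,B)$, where $B$ is a nonempty subuniverse of $S_x$. Put $(x,B)\leq(y,B')$ if every $s\in S_{\{x,y\}}$ with $s(x)\in B$ has $s(y)\in B'$. This is a preorder. The class of $(x,B)$ is the \textbf{event} $[x\in B]$, and $P_S$ is the partial order of events.

Events $[x_1\in B_1],\dots,[x_n\in B_n]$ are \textbf{consistent} if some $s\in S_{\{x_1,\dots,x_n\}}$ has $s(x_i)\in B_i$ for all $i$. An infinite set of events is consistent if its finite subsets are.
\end{definition}

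Transitivity of $\leq$, and the fact that consistency does not depend on representatives, both follow by extending $s$ to a larger finite set. Given a consistent set $H$ of events, let $S|H$ be the refinement of
\[R_F=\{s\in S_F: s(x)\in B\text{ whenever }x\in F\text{ and }[x\in B]\in H\}.\]
This system is strictly smaller than $S$ if $H$ contains some $[x\in B]$ with $B\neq S_x$.

A \textbf{rank} is a strictly increasing map from the disjoint union of all the $P_S$ into a linear order. The systems form a set, so $\oex$ provides a rank. Under the second hypothesis of Theorem \ref{thm:upper}, the height of an event is a rank, by the following standard digraph argument.

\begin{lemma}\label{lem:height}
If $\s D$ does not pp-construct $\st$, then every chain in $P_S$ has at most $4^{|D|}$ elements.
\end{lemma}
\begin{proof}
A longer chain contains events $[x\in B]<[y\in B]$ with $S_x=S_y$. The digraph $R=\{(s(x),s(y)):s\in S_{\{x,y\}}\}$ on $S_x$ is pp-definable and has no sources or sinks. No edge leaves $B$, and some edge enters $B$. So there is a walk $(a_i)_{i\in\bb Z}$ with $a_i\in B$ exactly when $i>0$.

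Choose $k\geq1$ such that the $k$-fold composite $R'$ of $R$ satisfies $R'\circ R'=R'$. Some $u$ occurs twice among $a_{-k},a_{-2k},\dots$, and some $v$ occurs twice among $a_k,a_{2k},\dots$. Then $(u,u),(u,v),(v,v)\in R'$. The map $0\mapsto u$, $1\mapsto v$ and the indicator function of $B$ show that $(D,R',\{u\},\{v\})$ is homomorphically equivalent to $\st$, a contradiction.
\end{proof}

\subsection{Reducing to linear equations}
There is one shrinking rule for each alternative in Theorem \ref{thm:zhuk}(1).

\begin{lemma}\label{lem:strong}
Suppose there is a rank $\rho$ and $\ac(2^{|D|})$ holds. Then there is a function assigning a strictly smaller system to each $S$ in which some $S_x$ has a nontrivial strong subuniverse.
\end{lemma}
\begin{proof}
Fix a choice function for the nonempty sets of at most $2^{|D|}$ events, over all systems at once. There are finitely many types, since $\s D$ has finitely many binary polymorphisms. List them with $\mathrm{PC}$ last. Given $S$, let $\s T$ be the first type such that some $S_x$ has a nontrivial subuniverse of type $\s T$. Then the hypothesis of Theorem \ref{thm:zhuk}(2) holds for every $S_x$.

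Among the events $[x\in B]$ with $B$ nontrivial of type $\s T$ in $S_x$, let $M_x$ be the set of those of largest rank. It is empty if there are none. Let $M=\bigcup_xM_x$, which is nonempty.

We claim that if $[x\in B]\in M_x$ and $[y\in B']\in M_y$ are inconsistent, then $[y\in B']\in M_x$. Choose the representatives so that $B,B'$ are nontrivial of type $\s T$, and put
\[C=\{s(x):s\in S_{\{x,y\}},\ s(y)\in B'\},\qquad C'=\{s(y):s\in S_{\{x,y\}},\ s(x)\in B\}.\]
These sets have type $\s T$ by Theorem \ref{thm:zhuk}(2). They are nonempty, and they are proper because $C\cap B=C'\cap B'=\varnothing$. Also $[x\in B]\leq[y\in C']$ and $[y\in B']\leq[x\in C]$. Together with the maximality in the definition of $M_x$ and $M_y$, this gives
\[\rho[x\in B]\leq\rho[y\in C']\leq\rho[y\in B']\leq\rho[x\in C]\leq\rho[x\in B].\]
All these ranks are therefore equal. As $\rho$ is strictly increasing, $[y\in B']=[x\in C]\in M_x$, proving the claim.

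Join two members of $M$ by an edge when they are inconsistent. By the claim, each component of this graph lies within one $M_x$, so it has at most $2^{|D|}$ elements. Let $H$ consist of the chosen element of each component. Any two members of $H$ are consistent.

Suppose $[x_1\in B_1],\dots,[x_n\in B_n]$ were a minimal inconsistent subset of $H$, with each $B_i$ of type $\s T$. Then $n\geq3$. This contradicts Theorem \ref{thm:zhuk}(3) for the subdirect relation $\{(s(x_1),\dots,s(x_n)):s\in S_{\{x_1,\dots,x_n\}}\}$. So $H$ is consistent, and we assign $S|H$ to $S$.
\end{proof}

\begin{lemma}\label{lem:affine}
Suppose $K_{\bb F_p}$ holds for all $p\in\Pi(\s D)$. Then there is a function assigning a strictly smaller system to each $S$ in which some $S_x$ has an affine quotient.
\end{lemma}
\begin{proof}
List the subalgebras $B$ of $\mathbf D$ that have an affine quotient. For each, fix a homomorphism $\phi_B$ onto a $p$-affine algebra with universe $V_B=(\bb Z/p\bb Z)^k$, where $p$ and $k$ depend on $B$. By idempotence, singletons and the relation $x+y=z$ are invariant on $V_B$. So $\s D$ pp-interprets
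\[(V_B,\{x+y=z\},\{(1,0,\dots,0)\})\]
through $\phi_B$. This structure is homomorphically equivalent to $\bb F_p$, so $p\in\Pi(\s D)$.

Given $S$, let $B$ be the first listed algebra for which $Y=\{x:S_x=B\}$ is nonempty. For $F\subseteq Y$, the set
\[L_F=\{\phi_B\circ s:s\in S_F\}\subseteq V_B^F\]
is nonempty and closed under $x-y+z$, so it is an affine subspace. The $L_F$ project onto one another. Thus the requirements $c\res F\in L_F$ on a function $c:Y\to V_B$ form a finitely solvable system of linear equations modulo $p$.

For each of the finitely many primes involved, apply $K_{\bb F_p}$ once to the disjoint union of these linear systems over all $S$. This gives a solution $c_S$ for every $S$ simultaneously. The set $H$ of events $[x\in\phi_B^{-1}(c_S(x))]$, $x\in Y$, is consistent, and each $\phi_B^{-1}(c_S(x))$ is a proper subset of $S_x$. We assign $S|H$ to $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
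By Theorem \ref{thm:known}(1), $K_{\s D}$ implies $K_{\bb F_p}$ for $p\in\Pi(\s D)$. Conversely, assume these principles. Under either hypothesis there is a rank and $\ac(2^{|D|})$ holds. By Theorem \ref{thm:zhuk}(1) and Lemmas \ref{lem:strong} and \ref{lem:affine}, there is a function $\Phi$ that strictly shrinks every system in which some $S_x$ has more than one element.

Let $S^0$ be the refinement of the family of solution sets of the finite substructures of $\s X$. Put $S^{\alpha+1}=\Phi(S^\alpha)$ when this is defined, and take coordinatewise intersections at limits. The intersection is a system, because a decreasing sequence of finite sets is eventually constant. By Hartogs' theorem the recursion stops at some $S^\alpha$. Then $S^\alpha_x=\{f(x)\}$ for a function $f:X\to D$, and $f\res F\in S^\alpha_F\subseteq S^0_F$ for every $F$. So $f$ solves $\s X$.
\end{proof}

\section{2SAT and linear equations}\label{sec:2sat}

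We now prove Theorem \ref{thm:2sat}. Let $\s C$ be the amalgamation class of finite strict partial orders, so that $G$ is a generic partial order $<_G$ on $\bb A$. Mathias \cite{Mathias} used a generic partial order to separate $\oex$ from the Ordering Principle. The finite partial orders equipped with a linear extension form a Ramsey expansion of $\s C$ \cite{NRposets,PTW}.

We weight linear extensions with signs. The weights come from the Euler characteristic of the open cone of strictly increasing real functions on a partial order. The use of Euler characteristic as an integer-valued measure is borrowed from \cite{Schanuel,HS}.

\begin{prop}\label{prop:euler}
$N[G]\vDash K_{\bb F_p}$ for every prime $p$.
\end{prop}
\begin{proof}
Let $r$ be a condition with domain $F$. A \textbf{layering} of $r$ is an ordered partition $(B_1,\dots,B_k)$ of $F$ into nonempty blocks such that $a$ lies in an earlier block than $b$ whenever $a<_rb$. Give it the weight $(-1)^{|F|-k}$.

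Fix $a\in F$ and a layering $\lambda$ of $r\res(F\setminus\{a\})$. Consider the layerings of $r$ that become $\lambda$ when $a$ is deleted. They arise by adding $a$ to a block of $\lambda$, or by inserting $\{a\}$ as a new block. In either case $a$ must come strictly after all its predecessors and strictly before all its successors. By transitivity, every block containing a predecessor comes before every block containing a successor. So, for some $j\geq0$, there are exactly $j$ available blocks and $j+1$ available positions for a new block. Adding $a$ to a block reverses the sign, and inserting a new block preserves it. The weights of these layerings therefore sum to the weight of $\lambda$.

Each layering determines a linear extension of $r$: order each block by the lexicographic order of $2^\omega$. This operation commutes with deleting points. Let $\mu_r(\xi)$ be the total weight, modulo $p$, of the layerings that determine $\xi$. By the previous paragraph, restriction pushes $\mu_r$ forward to $\mu_{r'}$ whenever $r\leq r'$. Taking $r'$ empty shows that $\mu_r$ sums to $1$. So $\mu$ is a $p$-weighting below the empty condition, and Theorem \ref{thm:weight} applies.
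\end{proof}

\begin{prop}\label{prop:no2sat}
$N[G]\vDash\neg K_{2\sat}$.
\end{prop}
\begin{proof}
Take a variable $v_{ab}$ for each pair of distinct $a,b\in\bb A$, with the constraints
\[v_{ab}\neq v_{ba},\qquad\text{and}\qquad v_{ab}\leq v_{ac}\ \text{ whenever }b<_Gc.\]
To solve a finite part, linearly extend $<_G$ on the points involved, and set $v_{ab}=1$ when $a$ precedes $b$.

Suppose $r_0$ forces that $\dot s$ is a solution, where $E=\dom(r_0)$ supports $\dot s$. Take three points of $\bb A\setminus E$. For any two of them, say $a$ and $b$, let $r_{ab}$ extend $r_0$ by making $a$ and $b$ incomparable with all other points and with each other. By locality, $r_{ab}$ decides $\dot s(v_{ab})$ and $\dot s(v_{ba})$, and it gives them opposite values. This defines a tournament on the three points.

Every tournament on three points has a directed path of length two. So we can name the points $a,b,c$ so that $r_{ab}\Vdash\dot s(v_{ab})=1$ and $r_{ac}\Vdash\dot s(v_{ac})=0$. Extend $r_0$ to $E\cup\{a,b,c\}$ with $b<c$ as the only new relation. This condition extends both $r_{ab}$ and $r_{ac}$, yet it forces $\dot s(v_{ab})\leq\dot s(v_{ac})$. This is a contradiction.
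\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2sat}]
Work in $N[G]$. We first derive $\ac(n)$ from Proposition \ref{prop:euler} by a standard argument. Take a family of nonempty sets of size at most $n$. For each subset $Y$ of a member with $|Y|\geq2$, consider the equation $\sum_{y\in Y}v_{Y,y}=1$ modulo the least prime dividing $|Y|$. These equations have disjoint variables and involve finitely many primes, so they have a simultaneous solution. The solution is not constant on any $Y$. Keeping the points where its value is least selects a nonempty proper subset of each $Y$. Iterating this selection gives a choice function.

If $\s D$ does not pp-construct $\st$, then it is Taylor by Theorem \ref{thm:known}(2), and $K_{\s D}$ follows from Theorem \ref{thm:upper} and Proposition \ref{prop:euler}. A structure with a Maltsev polymorphism does not pp-construct $\st$. Otherwise $\st$ would have a polymorphism satisfying $m(x,y,y)=m(y,y,x)=m(x,x,x)$. This gives $m(1,0,0)=1$ and $m(1,1,0)=0$, contrary to monotonicity. Finally, $K_{2\sat}$ fails by Proposition \ref{prop:no2sat}.
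\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:boolean}]
The list of five principles, the arrows, their irreversibility, and the fact that $K_{2\sat}$ does not imply $K_{\bb F_2}$ are in \cite{LSSTZ}. Theorem \ref{thm:2sat} rules out the one remaining implication.
\end{proof}

\section{Compactness principles for prime fields}\label{sec:primes}

To prove Theorem \ref{thm:primes}, we add generic linear systems that fail only at the primes in $Q$. The structures we use are versions modulo $q$ of two-graphs, that is, of switching classes of graphs \cite{Seidel}.

Fix a sequence $(q_n)_{n\in\omega}\in L$ in which each prime in $Q$ occurs infinitely often and every other prime occurs exactly once.

\begin{definition}
Let $F$ be a finite set whose points carry labels from $\omega$. An \textbf{alternating function} $\xi$ on $F$ assigns a value $\xi(a,b)\in\bb Z/q_n\bb Z$ to each pair of points with the same label $n$, so that $\xi(a,a)=0$ and $\xi(b,a)=-\xi(a,b)$. For points with the same label, put
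\[\delta\xi(a,b,c)=\xi(a,b)+\xi(b,c)+\xi(c,a).\]
Let $\s C$ be the class of finite labeled sets equipped with a function $\tau$ of the form $\delta\xi$. We code labels and values by relations. Any $\xi$ with $\delta\xi=\tau$ is a \textbf{potential} of the structure.
\end{definition}

If $h(a)\in\bb Z/q_n\bb Z$ for each point $a$ of label $n$, write $dh(a,b)=h(a)-h(b)$. Then $\delta dh=0$. Conversely, suppose $\delta\xi=0$. Choosing a base point $e$ in each label and putting $h(a)=\xi(a,e)$ gives $\xi=dh$. So the potentials of a structure form a coset of the group of functions $dh$. Since any $h$ extends to a larger set, every potential of a substructure extends, and all of them have the same number of extensions.

\begin{lemma}\label{lem:amalg}
$\s C$ is an amalgamation class with $3$-amalgamation.
\end{lemma}
\begin{proof}
Given two structures that agree on their overlap, choose a potential of the overlap and extend it to each side. Give all remaining pairs the value $0$ and apply $\delta$. The result is a common extension.

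Next, suppose two substructures of some $r\in\s C$ have potentials $\xi_1,\xi_2$ that agree on their overlap. We claim that some potential of $r$ extends both. Take any potential $\xi$ of $r$, and write $\xi_i=\xi+dh_i$ on the $i$th substructure. Within each label, $h_1-h_2$ is constant on the overlap. After adding constants to $h_2$, the two functions have a common extension $h$ to $\dom(r)$, and $\xi+dh$ is as claimed.

Now let structures on the sets $Z\cup Y_i\cup Y_j$ agree on their overlaps. Choose a potential on $Z$ and extend it to each $Z\cup Y_i$. By the claim, these extend to potentials on each $Z\cup Y_i\cup Y_j$. Every pair of points lies in one of these three sets. So the union of the potentials is an alternating function, and applying $\delta$ gives a common extension.
\end{proof}

Expand each member of $\s C$ by a potential and an arbitrary linear order. This is a Ramsey expansion. Indeed, regard each nonzero value of $\xi$ as a binary relation, and note that only finitely many labels matter at a time. Labeled sets with an alternating function then form a free amalgamation class in a finite relational signature. The Ne\v set\v ril--R\"odl theorem \cite{NR} says that the linearly ordered members of such a class have the Ramsey property. Let $G$ be generic for $\s C$, and write $\tau_G$ for the resulting function on $\bb A$.

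\begin{prop}\label{prop:good}
If $p\notin Q$, then $N[G]\vDash K_{\bb F_p}$.
\end{prop}
\begin{proof}
Let $n$ be the unique label with $q_n=p$. By genericity, some $r_0\in G$ contains a point $e$ of label $n$. For $r\leq r_0$, call a potential \textbf{normalized} if $\xi(e,a)=0$ for all $a$ of label $n$. On that label there is exactly one possibility, namely $\xi(a,b)=\tau(e,a,b)$. On the other labels there is no restriction. So the number $\nu(r)$ of normalized potentials is a product of primes different from $p$.

Let $\mu_r$ take the value $\nu(r)^{-1}$ on each expansion consisting of a normalized potential and the lexicographic order, and the value $0$ elsewhere. If $r\leq r'\leq r_0$, then each normalized potential of $r'$ has $\nu(r)/\nu(r')$ normalized extensions to $r$. Thus $\mu$ is a $p$-weighting, and Theorem \ref{thm:weight} applies.
\end{proof}

\begin{prop}\label{prop:bad}
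In $N[G]$, $\ufl$ fails, and $K_{\bb F_p}$ fails for every $p\in Q$.
\end{prop}
\begin{proof}
Let $J\in L$ be an infinite set of labels. For distinct $a,b\in\bb A$ with the same label $n\in J$, take a variable $v_{ab}$ ranging over $\bb Z/q_n\bb Z$. Impose
\[v_{ab}+v_{bc}+v_{ca}=\tau_G(a,b,c)\]
for all distinct $a,b,c$ with the same label in $J$. Potentials solve the finite parts of this system.

Suppose $r_0$ forces that $\dot s$ is a solution, where $E=\dom(r_0)$ supports $\dot s$. Choose a label $n\in J$ that $r_0$ does not use, and distinct $a,b,c\in\bb A\setminus E$. For $i=0,1$, let $r^i$ extend $r_0$ by giving $a,b,c$ the label $n$ and setting $\tau(a,b,c)=i$. The function $\tau$ vanishes on triples with a repeated entry. So $r^0$ and $r^1$ agree on each of $E\cup\{a,b\}$, $E\cup\{b,c\}$, and $E\cup\{c,a\}$. By locality they give the same values to $\dot s(v_{ab})$, $\dot s(v_{bc})$, and $\dot s(v_{ca})$. The sum of these values is then both $0$ and $1$, a contradiction.

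For $p\in Q$, the set $J=\{n:q_n=p\}$ refutes $K_{\bb F_p}$. The set $J=\omega$ refutes propositional compactness, and hence $\ufl$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:primes}]
By Lemma \ref{lem:amalg} and Theorem \ref{thm:oe}, $N[G]$ satisfies $\oex$. By Propositions \ref{prop:good} and \ref{prop:bad}, it satisfies $K_{\bb F_p}$ exactly for $p\notin Q$, and it does not satisfy $\ufl$. Now apply Theorem \ref{thm:upper} to the Taylor structures and Theorem \ref{thm:known}(2) to the others.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:zf}]
Suppose $\Pi(\s E)\subseteq\Pi(\s D)$. If $\s D$ is not Taylor, then $K_{\s D}$ implies $\ufl$ and hence $K_{\s E}$. If $\s D$ is Taylor, then $\Pi(\s E)$ is finite, so $\s E$ is Taylor as well. The implication then follows from Theorem \ref{thm:upper}.

Suppose instead that $q\in\Pi(\s E)\setminus\Pi(\s D)$. Then $\s D$ is Taylor, and the model of Theorem \ref{thm:primes} for $Q=\{q\}$ satisfies $\oex+K_{\s D}+\neg K_{\s E}$.

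The statement about bounded width follows from Theorem \ref{thm:known}(4) by taking $\s D$ to have one element. For the corollary, take $\s E=\bb F_p$ and use Theorem \ref{thm:known}(1).
\end{proof}

\appendix
\section{Linear equations in generic extensions}

Both appendices move a problem from $N[G]$ down to $N$, where $\ufl$ is available. Let $X\in N[G]$ have the name $\dot X$. Fix $r_0\in G$ whose domain $E$ supports $\dot X$ and the names of any structure we put on $X$.

\begin{definition}
A \textbf{code} is a triple $t=(\alpha,\bar a,r_t)$ such that $r_t\leq r_0$, the set $F_t=\dom(r_t)$ contains the entries of $\bar a$, and $r_t$ forces that the name $\dot t=T(\alpha,\bar a)$ belongs to $\dot X$. The code is \textbf{active} if $r_t\in G$.
\end{definition}

We restrict $\alpha$ to lie below an ordinal so large that every element of $X$ is the value of an active code. The codes then form a set in $N$. All selectors below fix $E$ pointwise, so they fix $r_0$ and the names supported by $E$.

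We also need to duplicate points.

\begin{lemma}\label{lem:blow}
Let $c\in\s C$, and let $g$ map a finite set $Y$ into $\dom(c)$. There is a member of $\s C$ with domain $Y$ such that $g$ is an embedding on each subset on which it is injective.
\end{lemma}
\begin{proof}
We use induction on $|Y|$. If $g$ is injective, pull $c$ back. Otherwise choose $y\neq y'$ with $g(y)=g(y')$. Take a suitable structure on $Y\setminus\{y'\}$, copy it to $Y\setminus\{y\}$ by renaming $y$ as $y'$, and amalgamate the two. A set on which $g$ is injective omits $y$ or $y'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weight}]
Let $X$ be the domain of a finitely solvable instance of $\bb F_p$ in $N[G]$. Strengthen $r_0$ within $G$ so that it forces this and its domain $E$ supports the name of the instance. We still have a $p$-weighting $\mu$ below $r_0$.

In $N$, form a linear system whose variables are the codes. Let $R$ be equality or one of the two relations of $\bb F_p$. Impose the constraint $R(t_1,\dots,t_k)$ whenever some condition $w$ extends all the $r_{t_i}$ and forces $R(\dot t_1,\dots,\dot t_k)$. Call $w$ a witness for the constraint. If $s$ solves this system, then sending the value of each active code $t$ to $s(t)$ is a well-defined solution of the original instance. By (N1), it is therefore enough to solve finitely many constraints at a time.

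Fix finitely many constraints and a witness for each. From now on we consider only these constraints, these witnesses, and the codes that occur in them. Let $W$ be the union of the domains of the witnesses. Choose neighborhoods $U_a$, $a\in W$, so that selectors preserve the statements $r_t\Vdash\dot t\in\dot X$ and $w\Vdash R(\dot t_1,\dots,\dot t_k)$.

\emph{Step 1: solving the constraints along embeddings.} Let $c\in\s C$. We find values $s(t,f)$, for codes $t$ and embeddings $f:r_t\to c$, such that
\begin{equation}\label{eq:emb}
\bigl(s(t_1,f\res F_{t_1}),\dots,s(t_k,f\res F_{t_k})\bigr)\in R
\end{equation}
whenever $w$ is the witness for a constraint $R(t_1,\dots,t_k)$ and $f:w\to c$ is an embedding. All the embeddings in \eqref{eq:emb} agree on $E$. So we may treat separately those that extend a given embedding $e:r_0\to c$.

Choose distinct points $a_z\in U_a\cap\bb A$, for $a\in W\setminus E$ and $z\in\dom(c)$. Let $Y$ consist of $E$ and these points. Define $g:Y\to\dom(c)$ by $g\res E=e$ and $g(a_z)=z$, and let $u$ be the condition on $Y$ given by Lemma \ref{lem:blow}. Then $u\leq r_0$.

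Suppose $r\leq r_0$ has domain contained in $W$, and $f:r\to c$ is an embedding extending $e$. Let $\pi_f$ be the selector that fixes $E$ and sends $a\in\dom(r)\setminus E$ to $a_{f(a)}$. Since $g\circ\pi_f=f$ on $\dom(r)$, we have $u\leq\pi_fr$. So $u$ forces $\pi_f\dot t\in\dot X$ for each such $f:r_t\to c$. It also forces $R(\pi_f\dot t_1,\dots,\pi_f\dot t_k)$ for each such $f:w\to c$.

Only finitely many names $\pi_f\dot t$ occur, and $u$ forces that the substructure they span has a solution. Some extension of $u$ decides the values of such a solution. Let $s(t,f)$ be the value it gives to $\pi_f\dot t$. Then \eqref{eq:emb} holds.

\emph{Step 2: making the values depend only on expansions.} Choose $b^*\in\s C^*$ into which every expansion of every witness embeds. Apply the Ramsey property once for each of the finitely many pairs $(t,\xi)$ with $\xi\in\Ex(r_t)$. We obtain $c^*\in\s C^*$ with the following property. Given, for each pair $(t,\xi)$, a $p$-coloring of the embeddings $\xi\to c^*$, there is one copy of $b^*$ in $c^*$ on which all these colorings are constant.

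Apply Step 1 to the reduct $c$ of $c^*$, and use $f\mapsto s(t,f)$ as the coloring for $(t,\xi)$. Let $s^*(t,\xi)$ be its constant value on the resulting copy of $b^*$, or $0$ if $\xi$ does not embed there. Let $w$ be the witness for $R(t_1,\dots,t_k)$. Each $\xi\in\Ex(w)$ embeds into this copy, so \eqref{eq:emb} gives
\[\bigl(s^*(t_1,\xi\res F_{t_1}),\dots,s^*(t_k,\xi\res F_{t_k})\bigr)\in R.\]

\emph{Step 3: averaging.} Put $\bar s(t)=\sum_{\xi\in\Ex(r_t)}\mu_{r_t}(\xi)\,s^*(t,\xi)$. Since $\mu_w$ pushes forward to each $\mu_{r_{t_i}}$,
\[\bigl(\bar s(t_i)\bigr)_{i\leq k}=\sum_{\xi\in\Ex(w)}\mu_w(\xi)\,\bigl(s^*(t_i,\xi\res F_{t_i})\bigr)_{i\leq k}.\]
The right side is an affine combination of members of the affine subspace $R$, so it lies in $R$. Thus $\bar s$ satisfies the chosen constraints.
\end{proof}

\section{Order extension in generic extensions}

Assume that $\s C$ has $3$-amalgamation. Let $(X,\sqsubseteq)$ be a partial order in $N[G]$, let $r_0$ force this, and define codes as above. Write $t\to t'$ if some common extension of $r_t$ and $r_{t'}$ forces $\dot t\sqsubseteq\dot t'$. By locality, this witness can be taken to have domain $F_t\cup F_{t'}$. The transitive closure $\preceq$ of $\to$ is a preorder in $N$.

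Consecutive witnesses along a walk need not be compatible. The next lemma shows that closed walks nevertheless do not identify distinct elements of $X$.

\begin{lemma}\label{lem:cycle}
If $t\preceq t'\preceq t$, then every common extension of $r_t$ and $r_{t'}$ forces $\dot t=\dot t'$.
\end{lemma}
\begin{proof}
Fix a closed $\to$-walk through $t$ and $t'$, with a witness for each step. Let $W$ be the union, and $Z\supseteq E$ the intersection, of the sets $F_u$ for codes $u$ on the walk. Choose neighborhoods $U_a$, $a\in W$, so that selectors preserve what the witnesses force about their steps. We use only selectors that fix $Z$ pointwise. Two of them are \textbf{apart} if they differ at every point of $W\setminus Z$. Their ranges then meet exactly in $Z$.

\emph{Claim 1.} Let $u,v\in\{t,t'\}$, and let $\pi,\sigma$ be apart. Some condition with domain $\pi F_u\cup\sigma F_v$ extends $\pi r_u$ and $\sigma r_v$ and forces $\pi\dot u\sqsubseteq\sigma\dot v$.

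Follow the closed walk from $u$ to $v$, going all the way around at least once. This gives $u=t_0\to\dots\to t_n=v$ with $\bigcap_iF_{t_i}=Z$. For $a\in W$, split $\{i:a\in F_{t_i}\}$ into maximal intervals. Assign distinct points of $U_a\cap\bb A$ to these intervals, using $\pi(a)$ for an interval containing $0$ and $\sigma(a)$ for an interval containing $n$. This is possible because a single interval contains both ends exactly when $a\in Z$, which is exactly when $\pi(a)=\sigma(a)$. For $a\in F_{t_i}$, let $\pi_i(a)$ be the point assigned to the interval containing $i$.

Each $\pi_i\cup\pi_{i+1}$ is a partial selector. It carries the witness for $t_i\to t_{i+1}$ to a condition $w_i$ that extends $\pi_ir_{t_i}$ and $\pi_{i+1}r_{t_{i+1}}$ and forces $\pi_i\dot t_i\sqsubseteq\pi_{i+1}\dot t_{i+1}$. Each assigned point is used on just one interval. So, for $i\geq1$, the domain of $w_i$ meets the union of the earlier domains exactly in $\pi_iF_{t_i}$. On that set, $w_{i-1}$ and $w_i$ both induce $\pi_ir_{t_i}$. We can therefore amalgamate $w_0,\dots,w_{n-1}$ one after another. The result forces $\pi\dot u\sqsubseteq\sigma\dot v$. By locality, so does its restriction to $\pi F_u\cup\sigma F_v$.

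\emph{Claim 2.} Let $u\in\{t,t'\}$, and let $\pi,\sigma$ be apart. Every common extension $w$ of $\pi r_u$ and $\sigma r_u$ forces $\pi\dot u=\sigma\dot u$.

We may assume $\dom(w)=\pi F_u\cup\sigma F_u$. Choose $\eta$ apart from both $\pi$ and $\sigma$. Claim 1 gives a condition on $\pi F_u\cup\eta F_u$ forcing $\pi\dot u\sqsubseteq\eta\dot u$, and one on $\eta F_u\cup\sigma F_u$ forcing $\eta\dot u\sqsubseteq\sigma\dot u$. These two conditions and $w$ agree on their overlaps. By $3$-amalgamation they have a common extension, which forces $\pi\dot u\sqsubseteq\sigma\dot u$. By locality, $w$ forces this too. The reverse inequality is symmetric.

Now let $w$ extend $r_t$ and $r_{t'}$. We may assume $\dom(w)=F_t\cup F_{t'}$. Choose $\pi$ apart from the identity, so that $\pi(W\setminus Z)$ is disjoint from $W$. Claim 1 gives a condition on $\pi F_t\cup F_{t'}$ that extends $\pi r_t$ and $r_{t'}$ and forces $\pi\dot t\sqsubseteq\dot t'$. Its domain meets $\dom(w)$ exactly in $F_{t'}$, so it has a common extension with $w$. By Claim 2, that extension forces $\dot t=\pi\dot t\sqsubseteq\dot t'$. By locality, $w\Vdash\dot t\sqsubseteq\dot t'$. Exchanging $t$ and $t'$ finishes the proof.
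\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:oe}]
In $N$, let $P$ be the partial order obtained from $\preceq$ by identifying equivalent codes. By (N1), it has a linear extension in $N$.

In $N[G]$, send each $x\in X$ to the class of an active code with value $x$. If active codes $t,t'$ have values $x\sqsubseteq x'$, then some member of $G$ witnesses $t\to t'$. So this map from $X$ to $P$ is well defined and order preserving. It is injective by Lemma \ref{lem:cycle}. Pulling back the linear extension of $P$ gives a linear extension of $\sqsubseteq$.
\end{proof}

\end{document}
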